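\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand*{\QEDB}{\hfill\ensuremath{\square}}

\title{On the long-time behaviour of the nonlinear Schr\"odinger equation with time-dependent boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behaviour at the boundary of every finite-energy solution of the focusing nonlinear Schr\"odinger equation on the half-line, for Zambon's time-dependent boundary condition and its analogues of arbitrary order. The solution is global and decays locally. As $t\to\pm\infty$, the boundary matrix converges to diagonal matrices that are read off from the initial data by an explicit selection rule. We also compute the incoming and outgoing distributions of the mass over speeds, and prove that they differ exactly by whole numbers of soliton masses, at speeds fixed by the boundary. No smallness, weighted decay or spectral assumption is made on the data.

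\noindent{\bf Keywords:}\quad integrable boundary conditions, Darboux transformation, long-time behaviour, absorption and emission of solitons.
\end{abstract}

\section{Introduction}

The subject of this paper is the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}
iu_t+u_{xx}+2|u|^2u=0,\qquad x>0,
\label{NLS}
\end{equation}
with Zambon's boundary condition \cite{Zambon}
\begin{equation}
\left.\left(iu_t-2\Omega u_x-4(a^2+b^2)u+2|u|^2u\right)\right|_{x=0}=0,\qquad \Omega^2=4b^2-|u(0,t)|^2,
\label{tbc}
\end{equation}
where $a,b>0$, and with the analogues of (\ref{tbc}) of arbitrary order.

Zambon obtained (\ref{tbc}) by placing a defect in front of a Dirichlet wall; an equivalent condition appears in \cite{BT}. Xia \cite{Xia} described its integrability through Sklyanin's formalism \cite{Sklyanin} and through B\"acklund transformations. He also produced multi-soliton solutions by applying a Darboux transformation (DT) to solitons of the Dirichlet problem (see also \cite{Gruner}). Zhang \cite{Zhang} embedded (\ref{tbc}) in a hierarchy and set up an inverse scattering transform for it. Caudrelier, Cramp\'e and Dibaya \cite{CCD} extended the mirror image method of \cite{Habibullin,BT} to (\ref{tbc}), and showed that the boundary can absorb or emit a soliton while $\Omega$ changes sign. Caudrelier, Cramp\'e, Ragoucy and Zhang \cite{CCRZ} found the same effect, with several solitons, for the conditions of higher order. These works concern rapidly decreasing fields, and they exhibit absorption and emission on explicit solutions. Long-time asymptotics have been proved for the time-independent Robin condition, with data in weighted spaces \cite{DP,LL}. We know of no long-time result for general solutions of (\ref{tbc}).

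Our first purpose is to find out what the boundary does for an arbitrary solution of finite energy. We treat all the boundary conditions studied in \cite{CCRZ}. They depend on points $\xi_j=a_j+ib_j$ of the open first quadrant, with arbitrary multiplicities, and their state is a matrix polynomial $K(t,\lambda)$. We prove that $u$ tends to zero locally, and that $K$ tends, as $t\to\pm\infty$, to diagonal matrices labelled by the integers
\begin{equation}
\nu_j^+=\ord_{\lambda=\xi_j}K(0,-\lambda)\psi(0,\lambda),\qquad
\nu_j^-=\ord_{\lambda=-\bar\xi_j}K(0,-\lambda)\psi(0,\lambda).
\label{rule}
\end{equation}
Here $\psi(x,\lambda)$ is the decaying solution of the space part of the Lax pair at $t=0$, and $\ord$ is the order of vanishing (Proposition \ref{main}). The key is a monotonicity formula which equates the limit of a Darboux matrix for large time with its limit for large $x$. For (\ref{tbc}) it follows that $\Omega\to-2b$ unless the data lie on a manifold of codimension two. Thus the positive square root, with which the condition is written in \cite{Xia}, generically persists only for a finite time.

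Our second purpose is to prove a general law of absorption and emission. We compute the distributions $\mu^\pm$ of the mass over the speeds $x/|t|$ as $t\to\pm\infty$, and obtain (Proposition \ref{scat})
\begin{equation}
\mu^+-\mu^-=\sum_j4b_j(\nu_j^--\nu_j^+)\,\delta_{4a_j}.
\label{law}
\end{equation}
The numbers $4b_j$ and $4a_j$ are the mass and the speed of a soliton with eigenvalue $\xi_j$. Both results hold for all data in $H^1$. In particular they allow spectral singularities, multiple eigenvalues and infinitely many eigenvalues.

Section 2 solves the boundary problem in the energy space. Section 3 proves the selection rule, identifies the generic case, and shows that the restriction $a_j\neq0$ is necessary. Section 4 proves (\ref{law}), and section 5 contains some final comments.

\section{Solvability of the boundary problem in the energy space}

We first fix the notation and the notion of solution. The Lax pair of (\ref{NLS}) is $\phi_x=U\phi$, $\phi_t=V\phi$, with
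\begin{equation}
U=\begin{pmatrix}-i\lambda&u\\-\bar u&i\lambda\end{pmatrix},\qquad
V=\begin{pmatrix}-2i\lambda^2+i|u|^2&2\lambda u+iu_x\\-2\lambda\bar u+i\bar u_x&2i\lambda^2-i|u|^2\end{pmatrix}.
\label{UV}
\end{equation}
We write $M[u]=\int_0^\infty|u|^2dx$, $E[u]=\int_0^\infty(|u_x|^2-|u|^4)dx$, $\sigma_3=\diag(1,-1)$ and $J(f_1,f_2)^T=(f_2,-f_1)^T$. The dagger denotes the conjugate transpose.

Let $\mathcal H$ be the real algebra of matrix polynomials in $\lambda$ whose coefficients have the form $\left(\begin{smallmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{smallmatrix}\right)$. It contains $U$ and $V$. If $F\in\mathcal H$ and $F^\sharp$ is its adjugate, then
\begin{equation}
F^\sharp(\lambda)=F(\bar\lambda)^\dagger,\qquad F(\bar\lambda)J\bar f=J\,\overline{F(\lambda)f}.
\label{real}
\end{equation}
Fix finitely many distinct points $\xi_j=a_j+ib_j$ with $a_j,b_j>0$, and multiplicities $n_j\ge1$ with sum $N$. Let $\mathcal K$ be the set of all $K=\lambda^{2N}I+\lambda^{2N-1}S+\cdots$ in $\mathcal H$ such that
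\begin{equation}
K^\sharp(\lambda)=K(-\lambda),\qquad \det K=\prod_j\left[(\lambda^2-\xi_j^2)(\lambda^2-\bar\xi_j^2)\right]^{n_j}.
\label{class}
\end{equation}
The boundary condition is the equation
\begin{equation}
K_t(t,\lambda)=V(0,t,\lambda)K(t,\lambda)-K(t,\lambda)V(0,t,-\lambda),\qquad K(t,\cdot)\in\mathcal K.
\label{bc}
\end{equation}
Up to a scalar factor and the change $\lambda\to-\lambda$, this is the class of \cite{CCRZ}. The coefficient of $\lambda^{2N+1}$ in (\ref{bc}) gives $S_{12}=-iu(0,t)$, so the phase space is
\[
\mathcal X=\{(u,K)\in H^1(\R_+)\times\mathcal K:\ S_{12}=-iu(0)\}.
\]
For $N=1$ the set $\mathcal K$ is a sphere,
\begin{equation}
K=(\lambda^2-a^2-b^2)I-i\lambda\begin{pmatrix}\Omega&u(0)\\ \bar u(0)&-\Omega\end{pmatrix},\qquad \Omega^2+|u(0)|^2=4b^2,
\label{K1}
\end{equation}
and (\ref{bc}) consists of (\ref{tbc}) and $\Omega_t=-2\im(\bar uu_x)|_{x=0}$. The last equation says that $M[u]+\Omega$ is conserved.

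A \emph{finite-energy solution} of (\ref{NLS}) on a time interval $\mathcal I\ni0$ is a function $u\in C(\mathcal I;H^1(\R_+))$ which has a Neumann value $q\in L^2_{loc}(\mathcal I)$, in the sense that
\begin{equation}
i\frac{d}{dt}\int_0^\infty u\chi\,dx=q\,\chi(0)+\int_0^\infty\left(u_x\chi_x-2|u|^2u\chi\right)dx,\qquad\chi\in H^1(\R_+).
\label{weak}
\end{equation}
At $x=0$ the symbol $u_x$ always means $q$. A solution of the boundary problem is such a $u$, together with a locally absolutely continuous $K$ that satisfies (\ref{bc}) for almost every $t$.

We use the standard theory of the cubic NLS equation on the line \cite{Cazenave}: it is globally well posed in $H^1(\R)$, solutions are unique in $L^\infty_{loc}H^1$, and mass and energy are conserved. Odd extension therefore gives a unique global solution $v$ of the Dirichlet problem for each datum in $H^1_0(\R_+)$, and $v$ is bounded in $H^1$. For odd Schwartz data one has $\frac d{dt}\im\int_0^\infty\bar vv_x\,dx=|v_x(0,t)|^2$. By approximation and weak compactness, every $v$ satisfies (\ref{weak}) with
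\begin{equation}
\int_\R|v_x(0,t)|^2dt\le C\left(\|v(\cdot,0)\|_{H^1}\right).
\label{flux}
\end{equation}

\subsection{Darboux transformations of finite-energy solutions}

The algebra in this subsection is classical \cite{MS}, and DTs have been used at low regularity on the line in \cite{MP,KT2}. We have to check that the construction remains valid up to the boundary.

\begin{lemma}\label{lax}
Let $u$ be a finite-energy solution. Given $\phi(0,0)$, define $\phi(0,t)$ by $\phi_t=V(0,t,\lambda)\phi$, and then $\phi(x,t)$ by $\phi_x=U\phi$. Then $\phi_t=V\phi$ for $x>0$ in the sense of distributions.
\end{lemma}
{\bf Proof} Let $T_x=UT$, $T|_{x=0}=I$, and let the superscript $\epsilon$ denote mollification in $t$. By (\ref{weak}) we have $u^\epsilon(\cdot,t)\in H^2$, $u^\epsilon_x(0,t)=q^\epsilon(t)$ and $U_t^\epsilon-V_x^\epsilon+[U,V]^\epsilon=0$. Define $T_\epsilon$ from $U^\epsilon$ in the same way as $T$ from $U$. The matrix $Z=\partial_tT_\epsilon-V^\epsilon T_\epsilon+T_\epsilon V^\epsilon(0,t)$ vanishes at $x=0$ and satisfies
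\[
Z_x=U^\epsilon Z+\left([U^\epsilon,V^\epsilon]-[U,V]^\epsilon\right)T_\epsilon .
\]
The difference of commutators tends to zero in $L^2_{loc}[0,\infty)$, locally uniformly in $t$. Hence $Z\to0$, so $T_t=VT-TV(0,t)$. The claim follows from $\phi=T\phi(0,t)$. \QEDB

\medskip
We call such a $\phi$ a \emph{Lax solution}. Take a nonzero Lax solution at a point $\xi=a+ib$, where for the moment $a\in\R$ and $b>0$ are arbitrary. Let $P=\phi\phi^\dagger/|\phi|^2$ and put
\begin{equation}
\begin{gathered}
z=\frac{4b\,\phi_1\bar\phi_2}{|\phi|^2},\qquad \omega=2b\,\frac{|\phi_1|^2-|\phi_2|^2}{|\phi|^2},\qquad \tilde u=u+z,\\
D(\lambda)=(\lambda-\xi)P+(\lambda-\bar\xi)(I-P)=(\lambda-a)I-\frac i2\begin{pmatrix}\omega&z\\ \bar z&-\omega\end{pmatrix}.
\end{gathered}
\label{DT}
\end{equation}
Then $\omega^2+|z|^2=4b^2$. One differentiation gives
\begin{subequations}\label{BTall}
\begin{gather}
z_x=-2iaz-\omega(u+\tilde u),\qquad \omega_x=|\tilde u|^2-|u|^2,\label{BTx}\\
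z_t=2az_x-i\omega(u+\tilde u)_x+iz(|u|^2+|\tilde u|^2),\label{BTt}\\
\omega_t=4a|z|^2+4a\re(\bar uz)+2\im(\bar u_xz)-2\omega\im(\bar uz),\label{omt}\\
\partial_x\log|\phi|^2=\omega,\qquad \partial_t\log|\phi|^2=4a\omega+2\im(\bar uz),\label{log}
\end{gather}
\end{subequations}
as well as the usual relations $D_x=\tilde UD-DU$ and $D_t=\tilde VD-DV$. Only first derivatives of $\phi$ enter. So these identities hold almost everywhere, and also at $x=0$ for almost every $t$, with $\tilde q=q+z_x(0,t)$. With $p=u+\tilde u$, equations (\ref{BTx}) imply
\begin{equation}
(|\tilde u_x|^2-|\tilde u|^4)-(|u_x|^2-|u|^4)=\partial_x\left((4a^2-2b^2)\omega+\tfrac16\omega^3-\tfrac12\omega|p|^2-2a\im(\bar zp)\right).
\label{energy}
\end{equation}

\begin{lemma}\label{darboux}
{\rm(i)} The norm $\|z(\cdot,t)\|_{H^2}$ is bounded in terms of $\xi$ and $\|u(\cdot,t)\|_{H^1}$. As $x\to\infty$, the function $\omega$ has a limit $\omega^\infty\in\{2b,-2b\}$, and $\log|\phi|^2-\omega^\infty(x+4at)$ has a finite limit. Neither limit depends on $t$.

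{\rm(ii)} The function $\tilde u$ is a finite-energy solution with Neumann value $\tilde q$.

{\rm(iii)} The vector $J\bar\phi/|\phi|^2$ is a Lax solution for $\tilde u$ at $\xi$. Its DT has the data $I-P$, $-z$, $-\omega$, $D^\sharp$, and it returns $u$.
\end{lemma}
{\bf Proof} (i) The equation for $\omega_x$ gives $M[\tilde u]\le M[u]+4b$. So $z\in L^2$, and (\ref{BTx}) gives the $H^2$ bound. Hence $z\to0$ and $\omega\to\pm2b$. By (\ref{log}), $\omega^\infty=\lim x^{-1}\log|\phi|^2$, and $\partial_t\log|\phi|^2$ is bounded on compact time intervals. Therefore $\omega^\infty$ is constant. The $x$-derivative of $\log|\phi|^2-\omega^\infty(x+4at)$ is $\omega-\omega^\infty$, which is $O(|z|^2)$ for large $x$ and so is integrable. Its $t$-derivative tends to zero boundedly as $x\to\infty$. This proves (i).

(ii) The function $\tilde u$ is weakly continuous in $L^2$, and $M[\tilde u]=M[u]+\omega^\infty-\omega(0,t)$ is continuous. So $z$ is continuous in $L^2$, and by interpolation in $H^1$. Equations (\ref{BTx}) and (\ref{BTt}) give $iz_t+z_{xx}+2|\tilde u|^2\tilde u-2|u|^2u=0$. Integration against $\chi$ yields (\ref{weak}) for $\tilde u$.

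(iii) Let $\phi'$ be a Lax solution for $u$ at $\xi$ with $\det(\phi',\phi)=1$. Then $D(\xi)\phi'=2ibJ\bar\phi/|\phi|^2$ is a Lax solution for $\tilde u$, and it is orthogonal to $\phi$. \QEDB

\medskip
The statements that involve only $x$ apply equally to a single potential in $H^1(\R_+)$.

\subsection{Reduction to the Dirichlet problem}

In \cite{Xia}, solutions of (\ref{tbc}) are built by dressing Dirichlet solutions. We now show that every finite-energy solution arises in this way, for every $N$. Call a list $\zeta_1,\dots,\zeta_N$ \emph{admissible} if, for each $j$, one of the two points $\xi_j$, $-\bar\xi_j$ occurs in it $n_j$ times. The dressed form of $K$ is noted in \cite{CCRZ}; we need the following version.

\begin{lemma}\label{factor}
For every admissible list, $\mathcal K$ is the set of all matrices
\begin{equation}
K(\lambda)=(-1)^NG^\sharp(\lambda)G(-\lambda),\qquad G=D_N\cdots D_1,
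\label{KG}
\end{equation}
where $D_k=(\lambda-\zeta_k)P_k+(\lambda-\bar\zeta_k)(I-P_k)$ and the $P_k$ are orthogonal projections of rank one. In the notation (\ref{DT}), $S_{12}=i\sum_kz_k$.
\end{lemma}
{\bf Proof} It is immediate that (\ref{KG}) belongs to $\mathcal K$ and has the stated coefficient. Conversely, let $F(\lambda)=K(-\lambda)$. It is fixed by the involution $F^\tau(\lambda)=F^\sharp(-\lambda)$, which reverses products. Choose $f\ne0$ with $F(\zeta_1)f=0$, and let $P_1$ project onto $f$. By (\ref{real}), $F(\bar\zeta_1)(I-P_1)=0$. So $FD_1^{-1}$ has no poles, and $F=F_1D_1$ with $F_1\in\mathcal H$. Then also $F=D_1^\tau F_1^\tau$. The matrix $D_1^\tau(\zeta_1)$ is invertible because $\re\zeta_1\neq0$, so $F_1^\tau(\zeta_1)f=0$. Dividing once more, we get $F=D_1^\tau F_2D_1$ with $F_2=F_2^\tau\in\mathcal H$. After $N$ such steps, $F=(-1)^NG^\tau G$. \QEDB

\begin{proposition}\label{gwp}
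For each $(u_0,K_0)\in\mathcal X$ the boundary problem has a unique solution. It is global and bounded in $H^1$, and it depends continuously on the data in $C([-T,T];\mathcal X)$ for every $T$. For every admissible list there is a chain of DTs at $\zeta_1,\dots,\zeta_N$ which takes $u$ to a Dirichlet solution $v$, and (\ref{KG}) holds at $x=0$ for all $t$.
\end{proposition}
{\bf Proof} \emph{Existence.} Factor $K_0$ as in (\ref{KG}). At $t=0$, apply to $u_0$ the $N$ successive DTs whose projections at $x=0$ are $P_1,\dots,P_N$. The result $v_0=u_0+\sum z_k$ lies in $H^1$, and $v_0(0)=0$ by Lemma \ref{factor}. Let $v$ be the Dirichlet solution with this datum. Apply the $N$ inverse steps to $v$ in reverse order, extending each in time by Lemma \ref{lax}. We get a global solution $u$, bounded in $H^1$, with datum $u_0$. At $x=0$ we have $G_t=V_vG-GV_u$, where the subscript indicates the potential. Since $V_v(0,t,\lambda)$ is even in $\lambda$, the matrix (\ref{KG}) satisfies (\ref{bc}).

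\emph{Uniqueness.} Let $(u,K)$ be any solution with these data. Apply to it the chain of DTs with the same initial projections, obtaining a solution $v$ and a matrix $G$. At $x=0$ put
\[
C(t,\lambda)=(-1)^N\,G(t,\lambda)K(t,\lambda)G(t,-\lambda)^{-1}/\det G(\lambda).
\]
Then $C(0,\lambda)=I$ and $C_t=V_v(0,t,\lambda)C-CV_v(0,t,-\lambda)$. So $C$ is entire in $\lambda$. It also tends to $I$ as $\lambda\to\infty$, hence $C\equiv I$. Thus (\ref{KG}) holds and $V_v(0,t,\lambda)$ is even, which means $v(0,t)=0$. So $v$ is the Dirichlet solution used above, and Lemma \ref{darboux}(iii) shows that $(u,K)$ is the solution constructed above.

\emph{Continuity.} Let $(u_0^n,K_0^n)\to(u_0,K_0)$. It suffices to prove convergence along a subsequence of any subsequence, so we may assume that the projections $P_k^n$ converge. Then $v_0^n$ is bounded in $H^1$ and converges locally uniformly to a function $v_0$ associated with $(u_0,K_0)$. The $v^n$ are bounded in $L^\infty H^1$, and the $v^n_t$ in $L^\infty H^{-1}$. By the Arzel\`a--Ascoli theorem and uniqueness, $v^n\to v$ locally uniformly. By (\ref{flux}), the Neumann values converge weakly in $L^2_{loc}$. These two kinds of convergence imply locally uniform convergence of the Lax solutions, and so they pass through each DT. Hence $u^n\to u$ and $K^n\to K$ locally uniformly.

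The quantities $M[v]$ and $E[v]$ are conserved. By (\ref{BTx}) and (\ref{energy}), the increments in time of $M[u]$ and $E[u]$ are therefore increments of fixed polynomials in the entries of the $P_k(0,t)$. So if $t_n\to t$, the mass and energy of $u^n(\cdot,t_n)$ converge to those of $u(\cdot,t)$. This upgrades weak convergence in $H^1$ first to convergence in $L^2\cap L^4$, and then to convergence in $H^1$. \QEDB

\section{Long-time behaviour of the boundary}

We need the Weyl solution of a potential $u\in H^1(\R_+)$. Let $\beta=\im\lambda>0$, and choose $X$ with $|u|\le\beta/2$ on $[X,\infty)$. The Riccati equation for $m=\phi_1/\phi_2$ has the integral form
\begin{equation}
m(x)=-\int_x^\infty e^{2i\lambda(y-x)}\left(u+\bar um^2\right)(y)\,dy.
\label{ric}
\end{equation}
On the set $|m|\le1$ the right side is a contraction in the norms of both $L^2(X,\infty)$ and $L^\infty(X,\infty)$. In each norm the fixed point satisfies $\|m\|\le\|u\|/\beta$. We set
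\begin{equation}
\psi(x,\lambda)=(m,1)^T\exp\Big(i\lambda x+\int_x^\infty\bar um\,dy\Big)
\label{weyl}
\end{equation}
and continue it to $x\ge0$ by $\psi_x=U\psi$. Then $e^{-i\lambda x}\psi\to(0,1)^T$ as $x\to\infty$. The vector $\psi(0,\lambda)$ is nonzero, holomorphic in $\lambda$ and smooth in $u$. Wronskians are constant, so every solution that tends to zero as $x\to\infty$ is a multiple of $\psi$.

For integers $0\le\nu_j\le n_j$ we define the \emph{vacuum}
\begin{equation}
\begin{gathered}
K^{[\nu]}=\diag\left(d_\nu(\lambda),d_\nu(-\lambda)\right),\\
d_\nu=\prod_j\left[(\lambda-\xi_j)(\lambda+\bar\xi_j)\right]^{\nu_j}\left[(\lambda-\bar\xi_j)(\lambda+\xi_j)\right]^{n_j-\nu_j}.
\end{gathered}
\label{vac}
\end{equation}
Suppose that all the $P_k$ in (\ref{KG}) are diagonal. Then the entry $G_{22}$ is
\begin{equation}
\gamma(\lambda)=\prod_{\omega_k<0}(\lambda-\zeta_k)\prod_{\omega_k>0}(\lambda-\bar\zeta_k),
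\label{gamma}
\end{equation}
and $K=K^{[\nu]}$ with
\begin{equation}
\nu_j=\#\{k:\ \zeta_k\in\{\xi_j,-\bar\xi_j\},\ \omega_k<0\},\qquad d_\nu(\lambda)=(-1)^N\,\overline{\gamma(-\bar\lambda)}\,\gamma(\lambda).
\label{count}
\end{equation}

\subsection{Relaxation and the selection rule}

Say that a global finite-energy solution has \emph{finite flux} if it is bounded in $H^1$ and both $u(0,\cdot)$ and $q$ belong to $L^2(\R)$. By (\ref{flux}), Dirichlet solutions have finite flux.

\begin{lemma}\label{mono}
Let $u$ have finite flux, and consider a DT at $\xi=a+ib$ with $a\ne0$. Then $\tilde u$ has finite flux, $z(0,\cdot)\in H^1(\R)$, and $\omega(0,t)$ has a limit in $\{2b,-2b\}$ in each time direction. In the direction $at\to+\infty$ this limit is $\omega^\infty$, and
\[
W(t)=\int_0^\infty|\omega(x,t)-\omega^\infty|\,dx
\]
stays bounded.
\end{lemma}
{\bf Proof} At $x=0$, equation (\ref{omt}) gives
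\[
\left|\omega_t-4a|z|^2\right|\le2|a||z|^2+C(|u|^2+|q|^2).
\]
Since $|\omega|\le2b$, integration shows that $z(0,\cdot)\in L^2(\R)$. By (\ref{BTx}) and (\ref{BTt}), $z_x(0,\cdot)$ and $z_t(0,\cdot)$ also belong to $L^2(\R)$. So $\tilde u$ has finite flux, $z(0,t)\to0$, and $\omega(0,t)$ converges to $2b$ or $-2b$.

Let $e=\sgn\omega^\infty$ and $\ell=\log|\phi|^2-\omega^\infty(x+4at)$. Then $\ell_x=-e|\omega-\omega^\infty|$. So $W=e(\ell(0,t)-\ell(\infty,t))$, and $\ell(\infty,t)$ is constant by Lemma \ref{darboux}(i). Now (\ref{log}) yields the monotonicity formula
\begin{equation}
\frac{dW}{dt}+4a\,|\omega(0,t)-\omega^\infty|=2e\im(\bar uz)\big|_{x=0}.
\label{monot}
\end{equation}
The right side is integrable on $\R$, and $W\ge0$. Hence, on the half-line $at\ge0$, the function $W$ is bounded and $\omega(0,t)-\omega^\infty$ is integrable. \QEDB

\medskip
We come to the first main result.

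\begin{proposition}\label{main}
Let $(u_0,K_0)\in\mathcal X$ be arbitrary, let $\psi$ be the Weyl solution of $u_0$, and define $\nu_j^\pm$ by (\ref{rule}). Then $0\le\nu_j^\pm\le n_j$, and the solution satisfies $u(0,\cdot)\in H^1(\R)$ and $u_x(0,\cdot)\in L^2(\R)$. For every $R>0$,
\begin{equation}
K(t,\cdot)\to K^{[\nu^\pm]},\qquad \sup_{0\le x\le R}|u(x,t)|\to0\qquad\text{as }t\to\pm\infty.
\label{relax}
\end{equation}
\end{proposition}
{\bf Proof} Take the chain of Proposition \ref{gwp} for the list formed from the points $\xi_j$. Apply Lemma \ref{mono} to the inverse steps, starting from $v$. It shows that every member of the chain has finite flux, and that $u(0,\cdot)=-\sum z_k(0,\cdot)\in H^1(\R)$.

Now apply the lemma to the direct steps. Since $\re\zeta_k>0$, it gives
\[
\lim_{t\to+\infty}G(0,t,\lambda)=\lim_{x\to\infty}G(x,0,\lambda).
\]
So $K\to K^{[\nu]}$, with $\gamma$ and $\nu$ computed from the signs of the $\omega_k^\infty$ by (\ref{gamma}) and (\ref{count}). The vector $G(x,0,\lambda)\psi(x,\lambda)$ solves the space part of the Lax pair for $v_0$. Comparison at $x=\infty$ with the Weyl solution $\psi_v$ of $v_0$ gives
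\begin{equation}
G(x,0,\lambda)\psi(x,\lambda)=\gamma(\lambda)\psi_v(x,\lambda).
\label{Gpsi}
\end{equation}
Therefore
\[
K_0(-\lambda)\psi(0,\lambda)=(-1)^N\gamma(\lambda)\,G^\sharp(0,0,-\lambda)\,\psi_v(0,\lambda).
\]
The matrix $G^\sharp(0,0,-\xi_j)$ is invertible, and $\psi_v(0,\xi_j)\neq0$. So $\nu_j^+=\ord_{\xi_j}\gamma=\nu_j$. The same argument with the list formed from the points $-\bar\xi_j$ treats $t\to-\infty$.

To prove local decay, let $|t_n|\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $u(x,t+t_n)$ converges locally uniformly on $[0,\infty)\times\R$ to some $w\in L^\infty H^1$. As $u$ has finite flux, $w$ satisfies (\ref{weak}) with $w(0,t)=0$ and $q=0$. In particular $w$ is a Dirichlet solution. We must show that $w(\cdot,0)=0$.

Let $\phi$ be the Lax solution for $w$ with $\phi(0,0,\lambda)=(0,1)^T$. The matrix $V_w(0,t,\lambda)$ is diagonal, so $\omega(0,t)\equiv-2\im\lambda$ when $\im\lambda>0$. By Lemma \ref{mono}, $\omega^\infty<0$ if $\re\lambda\ne0$. So $\phi(\cdot,0,\lambda)$ is a multiple of the Weyl solution for these $\lambda$, and by continuity in the whole upper half-plane. We finish with a Liouville argument of the kind used in \cite{Bennewitz}. Fix $x$ and consider the entire function $e^{-i\lambda x}\phi_1(x,0,\lambda)$. By (\ref{weyl}) it is $O(1/\im\lambda)$ for large $\im\lambda$. It is bounded on every half-plane $\im\lambda\le c$, because $|\phi(x,0,\lambda)|\le e^{|\im\lambda|x}$. Hence $\phi_1(x,0,\lambda)=0$ for all $x$. The equation $\partial_x\phi_1=-i\lambda\phi_1+w\phi_2$ then gives $w(\cdot,0)=0$. \QEDB

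\medskip
For odd solutions on the line, local decay was obtained by virial identities in \cite{Martinez}, with small data in the focusing case.

\subsection{Generic and exceptional data}

The selection rule allows us to decide which limits are typical and which are possible. The examples in the following proof are multi-solitons of the type found in \cite{Xia,CCD,CCRZ}.

\begin{proposition}\label{generic}
One has $\nu^+=\nu^-=0$ on an open dense subset of $\mathcal X$. Every pair $(\nu^-,\nu^+)$ with $0\le\nu_j^\pm\le n_j$ occurs for some data.
\end{proposition}
{\bf Proof} Openness follows from the continuity of $\psi(0,\lambda)$ in $u_0$.

We turn to density. Use the list formed from the $\xi_j$. The condition $G(\xi_j)=0$ defines a real-analytic subset of the product of spheres $\{(P_1,\dots,P_N)\}$. It is a proper subset, because it fails when all the $P_k$ are equal. So after a small change of $K_0$, and a corresponding change of $u_0$ by a multiple of $e^{-x}$, all the matrices $K_0(-\xi_j)$ and $K_0(\bar\xi_j)=K_0(-\xi_j)^\dagger$ have rank one. For this fixed $K_0$, each condition $\nu_j^\pm>0$ prescribes the line spanned by $\psi(0,\lambda)$ at one point $\lambda$. Under a variation $\delta u\in C_c^\infty(0,\infty)$, differentiation of the Wronskian gives
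\begin{equation}
\det(\psi,\delta\psi)\big|_{x=0}=\int_0^\infty\left(\psi_2^2\,\delta u+\psi_1^2\,\overline{\delta u}\right)dx.
\label{var}
\end{equation}
This real-linear functional is onto $\mathbb C$, as one sees by concentrating $\delta u$ near a point where $|\psi_1|<|\psi_2|$. So the map from $u_0$ to the line is a submersion, even with $u_0(0)$ fixed. Each of the finitely many conditions therefore defines a closed nowhere dense set of potentials.

To realize a given pair, we dress $v=0$. For each $j$ we use the point $\zeta=\xi_j$ if $\nu_j^+\ge\nu_j^-$, and $\zeta=-\bar\xi_j$ otherwise. By (\ref{count}) and Lemma \ref{darboux}(iii), a dressing step contributes one unit to $\nu_j^\pm$ exactly when its function $\omega(0,t)$ tends to $2b_j$ as $t\to\pm\infty$. First make, for all $j$, $\min(\nu_j^+,\nu_j^-)$ steps with $P=\diag(1,0)$ and $n_j-\max(\nu_j^+,\nu_j^-)$ steps with $P=\diag(0,1)$. The field remains zero. In each remaining step, choose a Lax solution for which $\phi(0,t)$ tends to zero in neither time direction. This excludes at most two lines of solutions, since Wronskians are constant. By Lemma \ref{mono} and (\ref{log}), we then have $\omega(0,t)\to\pm2b_j\sgn\re\zeta$ as $t\to\pm\infty$. This gives the required pair. \QEDB

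\medskip
For Zambon's condition the result takes an explicit form.

\begin{corollary}\label{cor}
Let $N=1$. As $t\to\pm\infty$, one has $\Omega(t)\to2b$ if
\begin{equation}
u_0(0)=-\frac{4b\,\psi_1\bar\psi_2}{|\psi|^2},\qquad \Omega(0)=2b\,\frac{|\psi_2|^2-|\psi_1|^2}{|\psi|^2},\qquad \psi=\psi(0,\pm a+ib),
\label{manifold}
\end{equation}
and $\Omega(t)\to-2b$ otherwise. The equations (\ref{manifold}) define closed smooth submanifolds $\mathcal M_\pm\subset\mathcal X$ of real codimension two. For data outside $\mathcal M_+$, no finite-energy solution of (\ref{NLS}), (\ref{tbc}) with $\Omega=+\sqrt{4b^2-|u(0,t)|^2}$ exists for all $t\ge0$ and conserves $M[u]+\Omega$.
\end{corollary}
{\bf Proof} Let $Y$ be the Hermitian matrix in (\ref{K1}). At $\lambda=\pm a+ib$ we have $K_0(-\lambda)=i\lambda(2bI+Y)$. So $\nu^\pm=1$ means $Y\psi=-2b\psi$, which is (\ref{manifold}). The vacua with $\nu=1$ and $\nu=0$ have $\Omega=2b$ and $\Omega=-2b$ respectively. The statement on the codimension in $\mathcal X\cong H_0^1\times S^2$ follows from (\ref{var}). Finally, (\ref{weak}) gives $\frac d{dt}M[u]=2\im(\bar u(0,t)q)$. So a solution of (\ref{tbc}) which conserves $M[u]+\Omega$ solves (\ref{bc}), and for data outside $\mathcal M_+$ its $\Omega$ becomes negative. \QEDB

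\subsection{Boundaries with imaginary parameters}

We now show that the assumption $a_j\ne0$ cannot be removed. After multiplication of $K$ by a scalar function of $\lambda$, the full hierarchy of \cite{Zhang} is obtained by allowing in (\ref{bc}) all $K\in\mathcal H$ of the following kind. They satisfy $K^\sharp(\lambda)=K(-\lambda)$, and their leading coefficient is $I$ in even degree and $i\sigma_3$ in odd degree. Their determinant $\Delta$ is a prescribed real, even, monic polynomial with no real zero, except possibly a double zero at the origin. If $\Delta$ has no zero on the imaginary axis, its zeros come in quadruples and we are in the case (\ref{class}).

\begin{proposition}\label{sharp}
If $\Delta$ has a zero on the imaginary axis, then (\ref{NLS}), (\ref{bc}) has a standing soliton solution with $\det K=\Delta$. Hence all finite-energy solutions with $\det K=\Delta$ decay locally if and only if $\Delta$ has no such zero.
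\end{proposition}
{\bf Proof} Write $\Delta(\lambda)=d(\lambda)d(-\lambda)$ with $\overline{d(\bar\lambda)}=d(-\lambda)$. To do so, give $d$ the zeros $\xi,-\bar\xi$ from each quadruple and one zero from each pair $\pm i\eta$, with multiplicity, and take the leading coefficient $1$ or $i$ according to the parity of the degree.

There are two cases. Either $\Delta(i\eta)<0$ for some $\eta>0$, which includes the case $\Delta(0)=0$. Or $\Delta$ has a zero $i\eta$ of even order with $\eta>0$, and then we let $d$ vanish at both of $\pm i\eta$. The numbers $d(\pm i\eta)$ are real, so in both cases there is $s\in(-1,1)$ with
\begin{equation}
(1-s)d(i\eta)+(1+s)d(-i\eta)=0.
\label{s}
\end{equation}
Dress the zero solution at $i\eta$, with $\omega(0,t)\equiv2\eta s$. This gives a standing soliton. At $x=0$ put
\[
K=\frac{D(\lambda)\diag(d(\lambda),d(-\lambda))D(\lambda)}{\lambda^2+\eta^2}.
\]
Since $D(-\lambda)^{-1}=-D(\lambda)/(\lambda^2+\eta^2)$, this matrix solves (\ref{bc}). It has the required symmetry, leading coefficient and determinant. Because $D(i\eta)=2i\eta(I-P)$, its numerator vanishes at $i\eta$ by (\ref{s}), and then at $-i\eta$ by (\ref{real}). So $K$ is a polynomial. \QEDB

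\section{Absorption and emission by the boundary}

In this section we follow the mass at distances of order $|t|$. For $\lambda=\alpha+i\beta$ with $\beta>0$, let
\[
\mathcal G(\lambda,\zeta)=\frac1{4\im\zeta}\log\frac{|\lambda-\bar\zeta|^2}{|\lambda-\zeta|^2}\quad(\im\zeta>0),\qquad
\mathcal G(\lambda,\zeta)=\frac{\beta}{|\lambda-\zeta|^2}\quad(\zeta\in\R).
\]
We use two facts of potential theory. Every nonnegative superharmonic function on the upper half-plane has a unique representation $c\beta+\int\mathcal G(\lambda,\zeta)\,d\sigma(\zeta)$, where $c\ge0$ and $\sigma$ is a positive measure on the closed half-plane \cite{AG}. Every sequence of nonnegative superharmonic functions which is bounded in $L^1_{loc}$ has a subsequence converging in $L^1_{loc}$ to a superharmonic function \cite[Theorem 4.1.9]{Hormander}. Describing the transmission coefficient of a slowly decaying potential by such a measure is an idea from the trace formulae of Koch and Tataru \cite{KT1}.

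\subsection{The Dirichlet problem}

\begin{lemma}\label{dirichlet}
Let $v$ be a Dirichlet solution, and put $A(\lambda)=\psi_v(0,-\bar\lambda)^\dagger\psi_v(0,\lambda)$, where $\psi_v$ is the Weyl solution at $t=0$. Then $-2\log|A|=\int\mathcal G\,d\sigma$ for a finite positive measure $\sigma$. For every bounded continuous $f$,
\[
\lim_{t\to\pm\infty}\int_0^\infty f(x/|t|)\,|v(x,t)|^2dx=\frac12\int f(4|\re\zeta|)\,d\sigma(\zeta).
\]
\end{lemma}
{\bf Proof} \emph{Step 1: a splitting of $\Lambda=-2\log|A|$.} The function $A$ is holomorphic, and it is positive on the imaginary axis. Extend $v$ to an odd function. Lax solutions then extend to all $x\in\R$, and the reflection $x\to-x$ takes those at $\lambda$ to those at $-\lambda$. Let $\Psi$ be the Lax solution equal to $\psi_v$ at $t=0$. Then $\hat\Psi(x,t,\lambda)=J\overline{\Psi(-x,t,-\bar\lambda)}$ is also a Lax solution at $\lambda$, and $\det(\hat\Psi,\Psi)=A$. Put
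\[
h(x,t,\lambda)=-\log\big|e^{-i\lambda x-2i\lambda^2t}\,\Psi\big|^2,\qquad \hat h(x,t,\lambda)=h(-x,t,-\bar\lambda).
\]
Both functions are superharmonic in $\lambda$. Let $\rho=|\Psi_1|^2/|\Psi|^2$ and $\hat\rho=|\hat\Psi_2|^2/|\hat\Psi|^2$. By Lemma \ref{darboux}(i), $h$ vanishes at $x=+\infty$ for all $t$. So (\ref{log}) gives
\[
h=4\beta\int_x^\infty\rho,\qquad \hat h=4\beta\int_{-\infty}^x\hat\rho,\qquad
\Lambda-h-\hat h=-2\log\frac{|\det(\hat\Psi,\Psi)|}{|\hat\Psi||\Psi|}\ge0.
\]
Let $A(\lambda)\ne0$. Then $\rho$ and $\hat\rho$ have integrals at most $\Lambda/4\beta$. The quotient under the last logarithm is at least $1-\frac32(\rho+\hat\rho)$, and $\Lambda-h-\hat h\le\Lambda$. Hence
\begin{equation}
\sup_t\int_\R(\Lambda-h-\hat h)\,dx<\infty,\qquad h(-\infty,t,\lambda)=\Lambda(\lambda).
\label{split}
\end{equation}

\emph{Step 2: large $\beta$.} For $\beta>2\sup|v|$, equation (\ref{ric}) can be solved on the whole line, with $|m|\le1/2$. So $A$ has no zeros there. If also $|\alpha|\le1$, an integration by parts gives $m=v/(2i\lambda)+O(\beta^{-2})$ in $L^2(\R)$. As $\rho=|m|^2/(1+|m|^2)$, we obtain
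\begin{equation}
\beta\,h(x,t,\lambda)=\int_x^\infty|v(y,t)|^2dy+O(\beta^{-1}),
\label{large}
\end{equation}
uniformly in $x$ and $t$. In particular $\beta\Lambda(i\beta)\to\|v\|^2_{L^2(\R)}$, so the representation of $\Lambda$ has no linear term. Its measure $\sigma$ is supported in a horizontal strip, on which $\beta\mathcal G(\lambda,\zeta)\to1$ boundedly as $\beta\to\infty$ with $|\alpha|\le1$. By Fatou's lemma and then dominated convergence, $\sigma$ has total mass $\|v\|^2_{L^2(\R)}$.

\emph{Step 3: transport.} Let $z$ be associated with $\Psi$ by (\ref{DT}), so that $|z|^2\le16\beta^2\rho$. By (\ref{log}),
\[
h_t-4\alpha h_x=-2\im(\bar vz),\qquad \int_\R|2\im(\bar vz)|\,dx\le4\|v\|_{L^2(\R)}\sqrt{\beta\Lambda}.
\]
Fix $\chi\in C_c(\R)$ with $\chi\ge0$ and $\int\chi=1$. For $t>0$ put
\[
H_t(\lambda)=\int\chi(y)\,h(ty,t,\lambda)\,dy,\qquad \kappa(\alpha)=\int_{-\infty}^{-4\alpha}\chi(y)\,dy.
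\]
Integration along characteristics shows that $H_t$ differs from $\int\chi(y)h(t(y+4\alpha),0,\lambda)dy$ by at most $C\sqrt{\beta\Lambda}$, with $C$ independent of $t$ and $\lambda$. By (\ref{split}), the latter integral tends to $\kappa(\alpha)\Lambda$ as $t\to+\infty$.

Take any sequence $t\to+\infty$. Since $0\le H_t\le\Lambda$, along a subsequence $H_t$ converges in $L^1_{loc}$ and almost everywhere to a superharmonic function $H\ge0$. Likewise the averages of $\hat h$ converge to some $\hat H\ge0$, and $H+\hat H=\Lambda$ by (\ref{split}). By uniqueness of the representation, $H=\int\mathcal G\,\theta\,d\sigma$ for a function $0\le\theta\le1$. In particular $H$ is continuous off the zeros of $A$, and there
\begin{equation}
|H(\lambda)-\kappa(\alpha)\Lambda(\lambda)|\le C\sqrt{\beta\Lambda(\lambda)}.
\label{Hest}
\end{equation}

\emph{Step 4: identification of $\theta$.} As $\lambda$ approaches a zero $\zeta$ of $A$, we have $\Lambda\to\infty$ and $H/\Lambda\to\theta(\zeta)$. So (\ref{Hest}) gives $\theta(\zeta)=\kappa(\re\zeta)$.

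Next, $\int_\R\mathcal G\,d\alpha$ equals $\pi$ for real $\zeta$, and $\pi\min(1,\beta/\im\zeta)$ otherwise. Thus $\int_\R\Lambda\,d\alpha$ is bounded, and $\sqrt{\beta\Lambda}\to0$ in $L^2(d\alpha)$ as $\beta\to0$. For $g\in C_c(\R)$, the integral $\int\mathcal G\,g(\alpha)\,d\alpha$ tends boundedly to $\pi g(\zeta)$ for real $\zeta$, and to zero otherwise. Testing (\ref{Hest}) against $g$ gives $\int_\R g(\theta-\kappa)\,d\sigma=0$. Hence $\theta(\zeta)=\kappa(\re\zeta)$ for $\sigma$-almost every $\zeta$.

\emph{Step 5: conclusion.} Use (\ref{large}) at points with $|\alpha|\le1$ where $H_t\to H$, and let $\beta\to\infty$. This gives
\[
\int\chi(y)\int_{ty}^\infty|v(x,t)|^2dx\,dy\to\int\kappa(\re\zeta)\,d\sigma=\int\chi(y)\,\sigma\{-4\re\zeta>y\}\,dy.
\]
The limit does not depend on the subsequence, $\chi$ is arbitrary, and the total masses agree. So $t|v(ty,t)|^2dy$ converges weakly to the image of $\sigma$ under $\zeta\mapsto-4\re\zeta$. As $|v|$ is even, the claim for $t\to+\infty$ follows. For $t\to-\infty$ we apply it to the solution $\overline{v(x,-t)}$. Its Weyl solution is $\overline{\psi_v(x,-\bar\lambda)}$, so it has the same function $A$. \QEDB

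\subsection{The exchange of mass with the boundary}

For $(u_0,K_0)\in\mathcal X$ define
\begin{equation}
A_\pm(\lambda)=\frac{\psi(0,-\bar\lambda)^\dagger K_0(-\lambda)\,\psi(0,\lambda)}{d_{\nu^\pm}(\lambda)},\qquad\im\lambda>0.
\label{Apm}
\end{equation}
Up to normalization, the numerator is a diagonal entry of Sklyanin's double-row monodromy matrix \cite{Sklyanin,Zhang,CCRZ}. Our second main result shows that the two normalizations in (\ref{Apm}) govern the two time directions.

\begin{proposition}\label{scat}
Let $(u_0,K_0)\in\mathcal X$ be arbitrary.

{\rm(i)} The functions $A_\pm$ are holomorphic, and $-2\log|A_\pm|=\int\mathcal G\,d\sigma^\pm$ for finite positive measures $\sigma^\pm$. Let $\mu^\pm$ be the image of $\frac12\sigma^\pm$ under $\zeta\mapsto4|\re\zeta|$. For every bounded continuous $f$,
\[
\lim_{t\to\pm\infty}\int_0^\infty f(x/|t|)\,|u(x,t)|^2dx=\int f\,d\mu^\pm .
\]

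{\rm(ii)} These measures satisfy $\mu^+-\mu^-=\sum_j4b_j(\nu_j^--\nu_j^+)\,\delta_{4a_j}$.

{\rm(iii)} If $\nu_j^->\nu_j^+$, then for large $t>0$ there are points $x(t)=4a_j|t|+O(|t|^{1/2})$ with $|u(x(t),t)|\ge b_j$. If $\nu_j^+>\nu_j^-$, the same holds as $t\to-\infty$.
\end{proposition}
{\bf Proof} (i) Take the chain for the list formed from the $\xi_j$, and let $v$ be its Dirichlet solution. By (\ref{real}) and (\ref{KG}), $K_0(-\lambda)=(-1)^NG(-\bar\lambda)^\dagger G(\lambda)$ at $x=t=0$. So (\ref{Gpsi}) and (\ref{count}) show that $A_+$ is the function $A$ of Lemma \ref{dirichlet}.

It suffices to consider $f$ which also has a bounded continuous derivative. By (\ref{BTx}),
\begin{multline*}
\int_0^\infty f(x/t)\left(|u|^2-|v|^2\right)dx\\
=\sum_k\left(f(0)\left(\omega_k(0,t)-\omega_k^\infty\right)+\frac1t\int_0^\infty f'(x/t)\left(\omega_k-\omega_k^\infty\right)dx\right).
\end{multline*}
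By Lemma \ref{mono} this tends to zero as $t\to+\infty$. Lemma \ref{dirichlet} now gives the claim. For $t\to-\infty$ we use the list formed from the $-\bar\xi_j$.

(ii) By (\ref{Apm}) and (\ref{vac}),
\begin{equation}
\frac{A_+}{A_-}=\prod_j\left[\frac{(\lambda-\xi_j)(\lambda+\bar\xi_j)}{(\lambda-\bar\xi_j)(\lambda+\xi_j)}\right]^{\nu_j^--\nu_j^+}.
\label{ratio}
\end{equation}
Therefore $\sigma^+-\sigma^-=\sum_j4b_j(\nu_j^--\nu_j^+)(\delta_{\xi_j}+\delta_{-\bar\xi_j})$, and (ii) follows.

(iii) Let $\nu_j^->\nu_j^+$, and keep the chain of part (i). By (\ref{ratio}), $A_+$ vanishes at $\eta=-\bar\xi_j$. In the notation of the proof of Lemma \ref{dirichlet}, $\Psi$ is then a constant multiple of $\hat\Psi$ at $\eta$. Since $h\ge0$,
\[
|\hat\Psi(0,t,\eta)|=|\Psi(0,t,\xi_j)|\le e^{-4a_jb_jt}.
\]
The matrix $G^\sharp(\eta)$ is bounded and invertible. So $\phi=G^\sharp(\eta)\Psi$ is a nonzero Lax solution for $u$ at $\eta$, which decays as $x\to\infty$, and also as $t\to+\infty$ at $x=0$. For its functions $z$ and $\omega$, Lemma \ref{mono} and (\ref{log}) give $\omega^\infty=-2b_j$ and $\omega(0,t)\to2b_j$. Moreover $2b_j-\omega(0,t)=O(|z(0,t)|^2)$ for large $t$, which is integrable. Hence $L=\log|\phi|^2$ satisfies, for $x,t\ge0$,
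\[
L_t+4a_jL_x=2\im(\bar uz),\quad L(x,0)=-2b_jx+O(1),\quad L(0,t)=-8a_jb_jt+O(1).
\]
The source term is bounded in $L^1(dx)$, by Lemma \ref{darboux}(i). Integrating along characteristics, we find that $L+2b_j|x-4a_jt|$ is the sum of a bounded function and a function with $L^1(dx)$ norm $O(t)$. It is also uniformly Lipschitz in $x$, so it is $O(t^{1/2})$ uniformly in $x$.

For large $t$, the function $L(\cdot,t)$ therefore attains its maximum at an interior point $x(t)=4a_jt+O(t^{1/2})$. There $\omega=0$ and $|z|=2b_j$, and
\[
0\ge\omega_x=|z|^2+2\re(\bar uz)\ge4b_j^2-4b_j|u|.
\]
This proves the first statement. The second follows in the same way from the other chain, with $\xi_j$ and $-\bar\xi_j$ exchanged. \QEDB

\section{Concluding remarks}

For the boundary conditions (\ref{class}), (\ref{bc}), we have shown that every finite-energy solution carries the boundary from one vacuum to another, and that both vacua are given by (\ref{rule}). Any transition can occur, but generically the boundary starts and ends in the vacuum $\nu=0$. The incoming and outgoing distributions of mass agree away from the speeds $4a_j$. At the speed $4a_j$ the boundary releases the mass of exactly $\nu_j^--\nu_j^+$ solitons, and when this number is nonzero the solution contains a wave of that speed which does not disperse.

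Two questions are not answered here. We have not determined the pointwise profile of the solution away from the boundary. Nor have we described the dynamics when $\det K$ has imaginary zeros, where Proposition \ref{sharp} shows that waves can remain at the boundary for all time. In that case the term $4a|z|^2$ in (\ref{omt}), which drives the relaxation, is absent, and a different argument is needed.

\end{document}
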